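\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{propn}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}
\title[Weights for exotic symbol classes]{A characterisation of the weights for strongly singular multipliers and exotic pseudodifferential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Weighted inequalities, strongly singular multipliers, pseudodifferential operators}
\subjclass[2020]{42B15; 42B25; 35S05}

\begin{abstract}
We determine the Muckenhoupt weights $w$ for which all operators with symbols in the H\"ormander class $S^m_{\rho,\delta}$ are bounded on $L^p(w)$. The result covers every order $m$, every $1<p<\infty$ and all $\rho,\delta<1$, with no loss at the endpoint. The criterion is an explicit condition on the averages of $w$ over cubes of side $r$ lying within a cube of side $r^\rho$. It extends to $L^p\to L^q$ inequalities, $p\leq q$, for pairs of $A_\infty$ weights, and for arbitrary pairs of measures it identifies the critical order.
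\end{abstract}
\maketitle

\section{Introduction}

A basic question about a family of operators is to decide exactly which weighted Lebesgue spaces it preserves. For singular integrals the answer is classical. Hunt, Muckenhoupt and Wheeden \cite{HMW} showed that the Hilbert transform is bounded on $L^p(w)$ precisely when $w$ belongs to the class $A_p$, and the same condition suffices for all Calder\'on--Zygmund operators \cite{St}. Once the operators are allowed to oscillate, $A_p$ is no longer sufficient.

The standard setting for such operators is provided by H\"ormander's classes. A smooth function $a$ on $\R^n\times\R^n$ belongs to $S^m_{\rho,\delta}$ if
\[
\|a\|_L:=\max_{|\alpha|,|\beta|\leq L}\ \sup_{x,\xi}\ \langle\xi\rangle^{-m+\rho|\alpha|-\delta|\beta|}\,|\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|
\]
is finite for every $L$, where $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$. The associated operator is
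\[
T_aF(x)=(2\pi)^{-n}\int_{\R^n}e^{ix\cdot\xi}a(x,\xi)\widehat F(\xi)\,d\xi .
\]
If $\rho=1$, $\delta=0$ and $m=0$, then $T_a$ is a singular integral and every $A_p$ weight is admissible \cite{Mil}. Our concern is the range $\rho<1$. It contains the strongly singular multipliers $e^{i\langle\xi\rangle^{1-\rho}}\langle\xi\rangle^m$.\footnote{We allow negative $\rho$ and $\delta$, so that fixed-time dispersive propagators are included.}

The unweighted theory is well understood. For $0\leq\delta\leq\rho<1$, the whole class acts boundedly on $L^p$ if and only if
\[
m\leq -n(1-\rho)\bigl|\tfrac12-\tfrac1p\bigr|;
\]
see \cite{CV}, \cite{FS}, \cite{F} and \cite{Miy}, and see \cite{AH} for $\delta>\rho$.

Weighted estimates have been pursued along two lines. The first, begun by Chanillo \cite{Ch}, finds orders for which every weight in a classical family is admissible. Chanillo and Torchinsky \cite{CT} treated the order $-n(1-\rho)/2$ and weights in $A_{p/2}$. Michalowski, Rule and Staubach \cite{MRS} treated the order $-n(1-\rho)$ and weights in $A_p$. Intermediate orders, and intersections of Muckenhoupt and reverse H\"older classes, have since been reached through sparse domination \cite{BC}, \cite{BRS} and sharp maximal functions \cite{PT}.

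The second line seeks inequalities of the form
\[
\int|T_aF|^2w\leq C\int|F|^2\mathcal Mw
\]
for arbitrary $w$, where $\mathcal M$ involves a supremum of local averages over a tangential approach region. Such inequalities are due to Bennett and Harrison \cite{BH} for oscillatory kernels, to Bennett \cite{Ben} and Beltran and Bennett \cite{BB} for multipliers, and to Beltran \cite{Bel} for $S^m_{\rho,\delta}$.

Both lines give sufficient conditions on the weight. Some of these are optimal within a given scale of weight classes, or recover the sharp unweighted bounds. To our knowledge, however, no condition that is both necessary and sufficient has been available, even for $p=2$. The purpose of this paper is to provide one.

\section{Statement of results}\label{statement}

Cubes will be half-open with sides parallel to the axes, and $\ell(Q)$ is the side length of $Q$. For $j\in\mathbb Z$ let $\D_j$ be the collection of dyadic cubes of side $2^{-j}$, and let $\D_j(Q)$ consist of those that meet $Q$. We write $w_P=|P|^{-1}\int_Pw$. For $1<r<\infty$, define $r^*\in(2,\infty]$ by
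\[
\frac1{r^*}=\max\Bigl\{\frac12-\frac1r,\,0\Bigr\}.
\]

Our principal result is as follows.

\begin{theorem}\label{main}
Let $\delta\leq\rho<1$, $m\in\R$, $1<p<\infty$ and $w\in A_p$. The following are equivalent.
\begin{itemize}
\item[(i)] $T_a$ is bounded on $L^p(w)$ for every $a\in S^m_{\rho,\delta}$.
\item[(ii)] $T_a$ is bounded on $L^p(w)$ for every $a\in S^m_{\rho,\delta}$ that is independent of $x$.
\item[(iii)] There are constants $C$ and $N_0$ such that, for all integers $k\geq0$ and all cubes $Q$,
\begin{equation}\label{onecond}
2^{km}\,\bigl\|(w_P^{1/p})_{P\in\D_k(Q)}\bigr\|_{\ell^{(p')^*}}
\bigl\|(w_P^{-1/p})_{P\in\D_k(Q)}\bigr\|_{\ell^{p^*}}
\leq C\bigl(1+2^{k\rho}\ell(Q)\bigr)^{N_0}.
\end{equation}
\end{itemize}
If $\rho\neq0$, it is enough to check \eqref{onecond} when $\ell(Q)=2^{-k\rho}$.
\end{theorem}

The condition is simplest when $p=2$ and $\rho\neq0$. It then says that
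\[
w_P\leq C\,2^{-2km}\,w_{P'}\quad\text{whenever }P,P'\in\D_k\text{ and }\dist(P,P')\leq 2^{-k\rho}.
\]
For instance, if $0<\rho<1$, then every operator of order zero is bounded on $L^2(w)$ when $w(x)$ is any power of $\log(e+|x|^{-1})$.

Theorem \ref{main} is a special case of a two-weight theorem, which also covers $\delta>\rho$. For a locally finite Borel measure $\nu\geq0$, put
\[
[\nu]_{r,k,Q}=\bigl\|(\nu(P)^{1/r'})_{P\in\D_k(Q)}\bigr\|_{\ell^{r^*}}.
\]
Let $u$ and $\sigma$ be two such measures, let $1<p\leq q<\infty$, and set $\tau=\max\{\rho,\delta\}$. Define
\[
U_{k,Q}=\Bigl(\sum_{R\in\D_{\fl{k\tau}}(Q)}[u]_{q',k,R}^{\,q}\Bigr)^{1/q}.
\]
The relevant condition is that, for some $C$ and $N_0$,
\begin{equation}\label{cond}
2^{k(m+n)}\,[\sigma]_{p,k,Q}\,U_{k,Q}\leq C\bigl(1+2^{k\rho}\ell(Q)\bigr)^{N_0}
\quad\text{for all }k\geq0\text{ and all }Q.
\end{equation}

To avoid questions of definition, we state the two-weight inequality for symbols in $S^{-\infty}=\bigcap_{m}S^m_{\rho,\delta}$. For such a symbol and a finite measure $F$, the function $T_aF$ is bounded and continuous. We ask whether there are constants $C$ and $L$ such that
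\begin{equation}\label{ineq}
\|T_a(f\sigma)\|_{L^q(u)}\leq C\,\|a\|_L\,\|f\|_{L^p(\sigma)}
\end{equation}
for all $a\in S^{-\infty}$ and all compactly supported $f\in L^p(\sigma)$. Here $\|a\|_L$ is the seminorm of $S^m_{\rho,\delta}$.

\begin{theorem}\label{two}
Let $\rho,\delta<1$, $m\in\R$ and $1<p\leq q<\infty$.
\begin{itemize}
\item[(a)] For arbitrary $u$ and $\sigma$, \eqref{ineq} implies \eqref{cond}. If $\delta\leq\rho$, it suffices to assume \eqref{ineq} for symbols independent of $x$.
\item[(b)] If $u$ and $\sigma$ are $A_\infty$ weights, then \eqref{cond} implies \eqref{ineq}.
\item[(c)] For arbitrary $u$ and $\sigma$, \eqref{cond} implies \eqref{ineq} with $m$ replaced by any smaller order.
\end{itemize}
\end{theorem}

We now make some remarks on the scope and consequences of these theorems.

For $w\in A_p$, one takes $q=p$, $u=w$ and $\sigma=w^{1-p'}$. The argument of Section \ref{deductions} then shows that \eqref{cond} is equivalent to statement (i) of Theorem \ref{main} for all $\rho,\delta<1$. When $w=1$ this returns the order $-n(1-\rho)|\frac12-\frac1p|$, lowered by $n(\delta-\rho)/\max\{p,2\}$ if $\delta>\rho$.

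Some regularity of the weights is needed in part (b), even in the one-weight setting. For $j\geq3$ let $B_j$ be the ball of radius $2^{-j}$ centred at $x_j=(4j,0,\dots,0)$, and put
\[
\sigma=1+\sum_j|B_j|^{-1}\mathbf 1_{B_j},\qquad u=\sigma^{-1}.
\]
Take $p=q=2$, $m=-n/2$ and $\delta\leq\rho$. Since $\sigma(P)\leq2$ and $u(P)\leq|P|$ whenever $\ell(P)\leq1$, condition \eqref{cond} holds. Now take $a=\langle\xi\rangle^{-n/2}$ and $f=\mathbf 1_{B_j}$. Then $T_a(f\sigma)(x)\geq c|x-x_j|^{-n/2}$ for $2^{1-j}<|x-x_j|<1/2$. Hence $\|T_a(f\sigma)\|_{L^2(u)}^2\geq c'j$, whereas $\|f\|^2_{L^2(\sigma)}\leq2$. Truncating $a$ shows that \eqref{ineq} fails.

We do not decide which pairs outside $A_\infty$ are admissible at the critical order itself. Also, the necessity statements concern the whole symbol class, and an individual operator may admit more weights.

The criterion is easy to evaluate. For power weights it reveals one exceptional exponent, at which the critical order is not attained.

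\begin{corollary}\label{power}
Let $\delta\leq\rho<1$, $2\leq p<\infty$ and $-n<\gamma<n(p-1)$. Set
\[
\mu=\max\Bigl\{\frac n{p^*}-\frac\gamma p,\ \frac n{p^*},\ \frac\gamma p\Bigr\}.
\]
Every operator with symbol in $S^m_{\rho,\delta}$ is bounded on $L^p(|x|^\gamma)$ if and only if $m\leq-(1-\rho)\mu$, except that the inequality must be strict when $p>2$ and $\gamma=n(\frac p2-1)$.
\end{corollary}

The case $p<2$ follows from this one, because \eqref{onecond} is invariant under $(p,w)\mapsto(p',w^{1-p'})$.

We also obtain the exact order for each of the classical families. Here $RH_s$ is the reverse H\"older class, and $RH_1$ imposes no condition.

\begin{corollary}\label{classes}
Let $\delta\leq\rho<1$, $1<p<\infty$, $1\leq r\leq p$ and $1\leq s\leq\infty$. Set
\[
\Theta=\max\Bigl\{\frac12-\frac1p,\ \frac{r-1}p\Bigr\}+\max\Bigl\{\frac1p-\frac12,\ \frac1{ps}\Bigr\}.
\]
Every operator with symbol in $S^m_{\rho,\delta}$ is bounded on $L^p(w)$ for every $w\in A_r\cap RH_s$ if and only if $m\leq-n(1-\rho)\Theta$.
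\end{corollary}

The choices $(r,s)=(p/2,1)$ and $(r,s)=(p,1)$ give the orders in \cite{CT} and \cite{MRS} respectively. Much of the sufficiency in Corollary \ref{classes} is also contained in \cite{BC}, \cite{BRS} and \cite{PT}. We include it to show how those results sit inside Theorem \ref{main}.

\subsection*{The ideas behind the proof of Theorem \ref{two}}
Suppose that $\delta\leq\rho$, and consider frequencies of size $2^k$. Such frequencies cannot resolve a weight below the scale $2^{-k}$, and the operator cannot move mass much further than $2^{-k\rho}$. Within a cube $Q$ of side $2^{-k\rho}$, however, the class behaves like the family of all bounded multipliers. Its norm should therefore be the cost of passing from $L^p(\sigma)$ into unweighted $L^2(Q)$, multiplied by the cost of passing from $L^2(Q)$ into $L^q(u)$. These two costs are the factors in \eqref{cond}. When $p=q=2$ each is a supremum of local averages, of the type appearing in \cite{BH} and \cite{Ben}.

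To show that nothing smaller will do, we use random signs together with a multiplier that aligns the phases of the two test functions.

To sum over $k$ without loss, we prove an embedding of $L^r(\nu)$ into an $\ell^r$ space indexed by all pairs $(k,Q)$. For $r\geq2$ this comes from Littlewood--Paley cancellation. For $r<2$ it uses no cancellation, and comes instead from the separation of the scales $2^{-k}$ and $2^{-k\rho}$. In unweighted form, a gain of this kind goes back to Fefferman and Stein \cite{FS}; see also \cite{PRS}.

Section \ref{weights} contains elementary facts about the condition, and Section \ref{LP} establishes the embedding. In Section \ref{reduction} we dominate $T_a$ by local $L^2$ norms. Theorem \ref{two} is proved in Sections \ref{suff} and \ref{nec}, and the remaining statements in Section \ref{deductions}.

\section{Properties of the condition}\label{weights}

The quantities $[\nu]_{r,k,Q}$ and $U_{k,Q}$ increase with $Q$. For nonnegative numbers $t_P$ we have
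\begin{equation}\label{diag}
\Bigl(\sum_{P\in\D_k(Q)}t_P^2\,\nu(P)^2\Bigr)^{1/2}
\leq[\nu]_{r,k,Q}\Bigl(\sum_{P\in\D_k(Q)}t_P^r\,\nu(P)\Bigr)^{1/r},
\end{equation}
and the constant is best possible. Indeed, $[\nu]_{r,k,Q}$ is the norm from $\ell^r$ to $\ell^2$ of the diagonal matrix with entries $\nu(P)^{1/r'}$.

A weight $\nu\in A_\infty$ is doubling, so that $\nu(tQ)\leq Ct^{D}\nu(Q)$ for some $D$ and all $t\geq1$. Each dyadic child of a cube therefore carries at least a fixed proportion of its mass. Consequently there is an $\varepsilon>0$ such that
\begin{equation}\label{revdoub}
\nu(P)\leq(\ell(P)/\ell(I))^{\varepsilon}\,\nu(I)\quad\text{for all dyadic cubes }P\subseteq I.
\end{equation}
Moreover, the maximal operator
\[
M_\nu f(x)=\sup_{Q\ni x}\frac1{\nu(Q)}\int_Q|f|\,d\nu
\]
is bounded on $L^r(\nu)$ for $r>1$; see \cite{St}.

\subsubsection*{Notation}
We write $A\lesssim B$ if $A\leq CB$, and $A\sim B$ if also $B\lesssim A$. The constant may depend on $n$, on the fixed exponents, on the $A_\infty$ constants of the weights and on the constants in \eqref{cond}. It never depends on $k$, on the cubes or on the functions. For $I,I'\in\D_j$ let
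\[
d(I,I')=1+2^j\dist(I,I').
\]
Then $d(I,I'')\lesssim d(I,I')\,d(I',I'')$ and $\sum_{I'}d(I,I')^{-n-1}\lesssim1$.

\begin{lemma}\label{simplify}
Suppose that $\delta\leq\rho$, and let $\Lambda(k,Q)=2^{k(m+n)}[\sigma]_{p,k,Q}[u]_{q',k,Q}$. Then \eqref{cond} is equivalent to the existence of $N_0$ such that
\begin{equation}\label{condsimple}
\Lambda(k,Q)\lesssim\bigl(1+2^{k\rho}\ell(Q)\bigr)^{N_0}\quad\text{for all }k\geq0\text{ and all }Q.
\end{equation}
If $\rho\neq0$ and both measures are doubling, it is enough to check \eqref{condsimple} when $\ell(Q)=2^{-k\rho}$.
\end{lemma}

\begin{proof}
Let $\lambda=1+2^{k\rho}\ell(Q)$. The family $\D_{\fl{k\rho}}(Q)$ has $O(\lambda^n)$ members, and they lie in a cube $Q^*\supseteq Q$ of side $O(\lambda2^{-k\rho})$. Hence
\[
\lambda^{-n}[u]_{q',k,Q}\lesssim U_{k,Q}\lesssim\lambda^n[u]_{q',k,Q^*},
\]
which proves the first claim.

For the second claim, note that each $P\in\D_k(Q)$ has between $1$ and $2^n$ children in $\D_{k+1}(Q)$. By doubling, $\Lambda(k+1,Q)\sim\Lambda(k,Q)$. By monotonicity we may assume that $\ell(Q)>2^{-k\rho}$.

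If $\rho<0$, or if $\rho>0$ and $\ell(Q)\leq1$, there is a $k'\geq0$ with $2^{-k'\rho}\geq\ell(Q)$ and $|k-k'|\lesssim\log\lambda$. Then $\Lambda(k,Q)\leq C^{|k-k'|}\Lambda(k',Q)$, which is bounded by a power of $\lambda$.

If $\rho>0$ and $\ell(Q)>1$, choose a unit cube $Q_0\subseteq Q$. By doubling,
\[
\Lambda(k,Q)\leq C^k\Lambda(0,Q)\lesssim C^k\ell(Q)^{C}\Lambda(0,Q_0).
\]
This is again bounded by a power of $\lambda$, since $2^{k\rho}\leq\lambda$ and $\ell(Q)\leq\lambda$.
\end{proof}

\section{Weighted Littlewood--Paley embeddings}\label{LP}

Fix a smooth, real, radial function $\varphi_0$ that equals $1$ for $|\xi|\leq1$ and vanishes for $|\xi|\geq2$. For $k\geq1$ put $\varphi_k(\xi)=\varphi_0(2^{-k}\xi)-\varphi_0(2^{1-k}\xi)$. Define $\psi_k$ and $\Delta_k$, for $k\geq 0$, by
\[
\widehat\psi_k=\sum_{j\geq0,\ |j-k|\leq2}\varphi_j,\qquad \Delta_kF=\psi_k*F.
\]
Thus $\widehat\psi_k=1$ on a neighbourhood of the support of $\varphi_k$, and $|\psi_k(x)|\lesssim2^{kn}(1+2^k|x|)^{-N}$ for every $N$.

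\subsection{An estimate at a single scale}

\begin{lemma}\label{single}
Let $\nu$ be a locally finite measure, $1<r<\infty$, $j\leq k$ and $I,I'\in\D_j$. If $f$ is supported in $I'$, then for every $N$,
\[
\|\Delta_k(f\nu)\|_{L^2(I)}\lesssim2^{kn/2}\,d(I,I')^{-N}\,[\nu]_{r,k,I'}\,\|f\|_{L^r(\nu)}.
\]
\end{lemma}

\begin{proof}
Let $b_P=\int_P|f|\,d\nu$. For $x\in I$,
\[
|\Delta_k(f\nu)(x)|\lesssim2^{kn}d(I,I')^{-N}\sum_{P\in\D_k(I')}\bigl(1+2^k\dist(x,P)\bigr)^{-n-1}b_P.
\]
By the Cauchy--Schwarz inequality, the $L^2$ norm of the sum is $O\bigl(2^{-kn/2}(\sum b_P^2)^{1/2}\bigr)$. Now apply \eqref{diag} with $t_P$ equal to the $\nu$-average of $|f|$ over $P$, and use Jensen's inequality.
\end{proof}

\subsection{An estimate over all scales}

We need one quoted result. If $\nu\in A_\infty$ and $h$ is a Schwartz function, then
\begin{equation}\label{bui}
\int|h|^2\,d\nu\lesssim\sum_{j\geq0}\int|\varphi_j(D)h|^2\,d\nu.
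\end{equation}
This is contained in Bui's identification of the weighted local Hardy space $h^2(\nu)$ with the Triebel--Lizorkin space $F^0_{2,2}(\nu)$; see \cite{Bui}, and also \cite{Ry}.

\begin{propn}\label{embed}
Let $\nu\in A_\infty$, $\theta<1$ and $1<r<\infty$. Then
\begin{equation}\label{embedineq}
\sum_{k\geq0}\ \sum_{I\in\D_{\fl{k\theta}}}
\biggl(\frac{\|\Delta_k(f\nu)\|_{L^2(I)}}{2^{kn/2}\,[\nu]_{r,k,I}}\biggr)^r\lesssim\|f\|_{L^r(\nu)}^r.
\end{equation}
\end{propn}

\begin{proof}
For $k\geq0$ and $P\in\D_k$, let
\[
c_P=\frac{|P|}{\nu(P)}\,\sup_{x\in P}|\Delta_k(f\nu)(x)|.
\]
The decay of $\psi_k$ and the doubling property give
\begin{equation}\label{cmax}
c_P\lesssim\sum_{i\geq0}\frac{2^{-i(D+1)}}{\nu(P)}\int_{2^iP}|f|\,d\nu\lesssim\inf_PM_\nu f.
\end{equation}
Since $2^{-kn}\|\Delta_k(f\nu)\|_{L^2(I)}^2\leq\sum_{P\in\D_k(I)}c_P^2\nu(P)^2$, the left-hand side of \eqref{embedineq} is at most
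\[
\Sigma=\sum_{k\geq0}\ \sum_{I\in\D_{\fl{k\theta}}}[\nu]_{r,k,I}^{-r}\Bigl(\sum_{P\in\D_k(I)}c_P^2\,\nu(P)^2\Bigr)^{r/2}.
\]

\emph{The case $r\geq2$.} By \eqref{diag}, it suffices to prove that
\begin{equation}\label{cr}
\sum_{k\geq0}\sum_{P\in\D_k}c_P^r\,\nu(P)\lesssim\|f\|^r_{L^r(\nu)}.
\end{equation}
The map $f\mapsto(c_P)$ is sublinear, and $\sup_Pc_P\lesssim\|f\|_\infty$ by \eqref{cmax}. By the Marcinkiewicz interpolation theorem, we need only treat $r=2$.

Choose $x_P\in P$ at which $|\Delta_k(f\nu)|$ is at least half its supremum over $P$, and let $\Psi_P(y)=|P|\psi_k(x_P-y)$. Then $c_P\nu(P)\leq2|\int f\Psi_P\,d\nu|$. By duality, \eqref{cr} for $r=2$ follows from the inequality
\begin{equation}\label{dualcr}
\int\Bigl|\sum_P\gamma_P\Psi_P\Bigr|^2d\nu\lesssim\sum_P|\gamma_P|^2\nu(P)
\end{equation}
for finitely supported sequences $(\gamma_P)$.

For $P\in\D_k$, the function $\varphi_j(D)\Psi_P$ vanishes unless $|j-k|\leq4$. In that case it is bounded by a constant multiple of
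\[
\omega_P(x)=(1+2^k|x-x_P|)^{-n-D-1}.
\]
We have $\sum_{P\in\D_k}\omega_P\lesssim1$ and $\int\omega_P\,d\nu\lesssim\nu(P)$. The Cauchy--Schwarz inequality therefore gives
\[
\int\Bigl|\varphi_j(D)\sum_P\gamma_P\Psi_P\Bigr|^2d\nu\lesssim\sum_{|k-j|\leq4}\ \sum_{P\in\D_k}|\gamma_P|^2\nu(P).
\]
Summing in $j$ and applying \eqref{bui} yields \eqref{dualcr}.

\emph{The case $r<2$.} Here $[\nu]_{r,k,I}^{\,r}=\max_{P\in\D_k(I)}\nu(P)^{r-1}$. For $j\in\mathbb Z$ let $\Omega_j=\{M_\nu f>2^j\}$, and let $\mathcal J_j$ be the collection of maximal dyadic cubes contained in $\Omega_j$. Every dyadic cube in $\Omega_j$ lies in a maximal one, by \eqref{revdoub} and the finiteness of $\nu(\Omega_j)$.

By \eqref{cmax} we have $c_P^2\lesssim\sum_{j:\,P\subseteq\Omega_j}4^j$. The function $t\mapsto t^{r/2}$ is subadditive, so
\begin{equation}\label{levels}
\Sigma\lesssim\sum_j2^{jr}\sum_{J\in\mathcal J_j}\ \sum_{\substack{k\geq0\\2^{-k}\leq\ell(J)}}\ \sum_{I\in\D_{\fl{k\theta}}(J)}
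[\nu]_{r,k,I}^{-r}\Bigl(\sum_{P\in\D_k(I\cap J)}\nu(P)^2\Bigr)^{r/2}.
\end{equation}

Fix $J$, $k$ and $I$ in this sum. Then $I\cap J$ is the smaller of the two cubes. Let $\nu^*=\max_{P\in\D_k(I\cap J)}\nu(P)$, so that $[\nu]_{r,k,I}^{-r}\leq(\nu^*)^{1-r}$. With $\eta=\varepsilon(1-r/2)>0$, inequality \eqref{revdoub} shows that the innermost summand in \eqref{levels} is at most
\begin{align*}
(\nu^*)^{1-r}\bigl(\nu^*\,\nu(I\cap J)\bigr)^{r/2}
&=\nu(I\cap J)\Bigl(\frac{\nu^*}{\nu(I\cap J)}\Bigr)^{1-r/2}\\
&\leq\nu(I\cap J)\Bigl(\bigl(2^k\ell(J)\bigr)^{-\eta}+2^{-k(1-\theta)\eta}\Bigr).
\end{align*}
Summing over $I$ replaces $\nu(I\cap J)$ by $\nu(J)$. Since $\theta<1$, the sum over $k$ then consists of two convergent geometric series. Hence
\[
\Sigma\lesssim\sum_j2^{jr}\nu(\Omega_j)\lesssim\|M_\nu f\|_{L^r(\nu)}^r\lesssim\|f\|_{L^r(\nu)}^r.\qedhere
\]
\end{proof}

\section{A reduction to local $L^2$ norms}\label{reduction}

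No weights appear in this section. For a bounded continuous function $H$ and a finite measure $G$, we write $\langle H,G\rangle=\int H\,d\overline G$.

\begin{propn}\label{reduce}
For every $N$ there is an $L$ with the following property. If $a\in S^{-\infty}$ satisfies $\|a\|_L\leq1$, and $F$ and $G$ are compactly supported complex measures, then
\begin{equation}\label{reduceineq}
|\langle T_aF,G\rangle|\lesssim\sum_{k\geq0}2^{km}E_k(F,G)+\sum_{Q,Q'\in\D_0}d(Q,Q')^{-N}\,|F|(Q)\,|G|(Q'),
\end{equation}
where
\[
E_k(F,G)=\sum_{Q,Q'\in\D_{\fl{k\rho}}}d(Q,Q')^{-N}\,\|\Delta_kF\|_{L^2(Q)}\sum_{R\in\D_{\fl{k\tau}}(Q')}\|\Delta_kG\|_{L^2(R)}.
\]
\end{propn}

Let $a_k(x,\xi)=a(x,\xi)\varphi_k(\xi)$ and $T_k=T_{a_k}$. Since $\rho<1$,
\begin{equation}\label{ak}
|\partial_\xi^\alpha\partial_x^\beta a_k|\lesssim2^{k(m-\rho|\alpha|+\delta|\beta|)}\qquad(|\alpha|,|\beta|\leq L).
\end{equation}
In the next two lemmas $L$ is taken sufficiently large in terms of $N$ and the fixed exponents.

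\begin{lemma}\label{local}
If $Q,Q'\in\D_{\fl{k\rho}}$, $R\in\D_{\fl{k\tau}}(Q')$ and $h$ is supported in $Q$, then
\[
\|T_kh\|_{L^2(R)}\lesssim2^{km}d(Q,Q')^{-N}\|h\|_2.
\]
\end{lemma}

\begin{proof}
We may assume that $N$ is an even integer greater than $n$. First let $b$ be a compactly supported multiplier with $|\partial^\alpha b|\leq2^{-k\rho|\alpha|}$ for $|\alpha|\leq N$. We claim that
\begin{equation}\label{multlocal}
\|b(D)h\|_{L^2(Q')}\lesssim d(Q,Q')^{-N}\|h\|_2.
\end{equation}
If $t:=\dist(Q,Q')$ is zero, this follows from Plancherel's theorem.

Otherwise $t\geq\ell(Q)\geq2^{-k\rho}$. Let $K$ be the kernel of $b(D)$, and let $\chi$ be a smooth function that vanishes near the origin and equals $1$ for $|z|\geq1$. In \eqref{multlocal} we may replace $K(z)$ by
\[
K(z)\chi(z/t)=|z|^NK(z)\cdot|z|^{-N}\chi(z/t).
\]
The Fourier transform of the first factor is $O(2^{-k\rho N})$. By scaling, the Fourier transform of the second has $L^1$ norm $O(t^{-N})$. So the new multiplier is $O((2^{k\rho}t)^{-N})$, and \eqref{multlocal} follows.

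Every smooth function $\phi$ satisfies
\[
\sup_R|\phi|\lesssim\sum_{|\beta|\leq n}\frac{\ell(R)^{|\beta|}}{|R|}\int_R|\partial^\beta\phi|.
\]
For fixed $x\in R$, apply this to $\phi(z)=a_k(z,D)h(x)$, noting that $\phi(x)=T_kh(x)$. Minkowski's inequality gives
\[
\|T_kh\|_{L^2(R)}\lesssim\sum_{|\beta|\leq n}\frac{\ell(R)^{|\beta|}}{|R|}\int_R\bigl\|(\partial_z^\beta a_k)(z,D)h\bigr\|_{L^2(Q')}\,dz.
\]
Since $\ell(R)\leq2\cdot2^{-k\delta}$, the lemma follows from \eqref{ak} and \eqref{multlocal}.
\end{proof}

\begin{lemma}\label{remainder}
The kernel of $T_k-\Delta_kT_k$ is $O\bigl(2^{-k}(1+|x-y|)^{-N}\bigr)$.
\end{lemma}

\begin{proof}
This operator has symbol
\[
r_k(x,\xi)=a_k(x,\xi)-\int\psi_k(z)e^{-iz\cdot\xi}a_k(x-z,\xi)\,dz.
\]
For $\xi$ in the support of $\varphi_k$, the function $z\mapsto\psi_k(z)e^{-iz\cdot\xi}$ has integral $1$, and all its other moments vanish. Let $e_k(x,z,\xi)$ be the remainder when $a_k(x-z,\xi)$ is expanded about $z=0$ up to degree $M-1$. Then
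\[
r_k(x,\xi)=-\int\psi_k(z)e^{-iz\cdot\xi}e_k(x,z,\xi)\,dz.
\]
By \eqref{ak} we have $|\partial_\xi^\alpha e_k|\lesssim|z|^M2^{k(m+\delta M-\rho|\alpha|)}$, and so
\[
|\partial_\xi^\alpha r_k|\lesssim2^{k(m+|\rho||\alpha|-(1-\delta)M)}.
\]
Also $r_k$ vanishes for $|\xi|>2^{k+1}$. As $\delta<1$, it remains to take $M$ large and integrate by parts $N$ times in $\xi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduce}]
Because $a\in S^{-\infty}$, the series $T_aF=\sum_kT_kF$ converges uniformly. Since $T_k=T_k\Delta_k$,
\[
\langle T_kF,G\rangle=\int T_k\Delta_kF\ \overline{\Delta_kG}\,dx+\langle(T_k-\Delta_kT_k)F,G\rangle.
\]
Split $\Delta_kF$ over the cubes of $\D_{\fl{k\rho}}$, and split $\Delta_kG$ over the cubes of $\D_{\fl{k\tau}}$. By Lemma \ref{local} and the Cauchy--Schwarz inequality, the integral is $O(2^{km}E_k(F,G))$. By Lemma \ref{remainder}, the remaining terms sum to at most a constant multiple of the last term in \eqref{reduceineq}.
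\end{proof}

\section{The proof of Theorem \ref{two}: sufficiency}\label{suff}

Assume \eqref{cond}. Any two cubes $Q,Q'\in\D_{\fl{k\rho}}$ lie in a common cube of side $O(d(Q,Q')2^{-k\rho})$. Hence
\begin{equation}\label{pairs}
2^{k(m+n)}[\sigma]_{p,k,Q}\,U_{k,Q'}\lesssim d(Q,Q')^{N_0}.
\end{equation}
By Young's inequality, and because $q'\leq p'$, all nonnegative sequences satisfy
\begin{equation}\label{young}
\sum_{Q,Q'}d(Q,Q')^{-n-1}x_Q\,y_{Q'}\lesssim\|x\|_{\ell^p}\|y\|_{\ell^{p'}}\leq\|x\|_{\ell^p}\|y\|_{\ell^{q'}}.
\end{equation}

Let $f$ and $g$ be compactly supported, with $\|f\|_{L^p(\sigma)}\leq1$ and $\|g\|_{L^{q'}(u)}\leq1$. We apply Proposition \ref{reduce} to $F=f\sigma$ and $G=gu$, with $N\geq N_0+n+1$. By duality, it suffices to show that the right-hand side of \eqref{reduceineq} is $O(1)$.

For $Q,Q'\in\D_0$, H\"older's inequality gives
\[
|F|(Q)\,|G|(Q')\leq[\sigma]_{p,0,Q}\,U_{0,Q'}\,\|f\mathbf 1_Q\|_{L^p(\sigma)}\|g\mathbf 1_{Q'}\|_{L^{q'}(u)}.
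\]
So the last term in \eqref{reduceineq} is $O(1)$, by \eqref{pairs} and \eqref{young}. This does not depend on the order of the symbol.

\subsection*{Part (b)}
Define $A_{k,Q}$ and $B_{k,R}$ by
\[
\|\Delta_kF\|_{L^2(Q)}=2^{kn/2}[\sigma]_{p,k,Q}A_{k,Q},\qquad
\|\Delta_kG\|_{L^2(R)}=2^{kn/2}[u]_{q',k,R}B_{k,R}.
\]
Apply Proposition \ref{embed} with $(\nu,r,\theta)=(\sigma,p,\rho)$, and again with $(\nu,r,\theta)=(u,q',\tau)$. This gives
\begin{equation}\label{AB}
\sum_{k\geq0}\sum_{Q\in\D_{\fl{k\rho}}}A_{k,Q}^p\lesssim1,\qquad
\sum_{k\geq0}\sum_{R\in\D_{\fl{k\tau}}}B_{k,R}^{q'}\lesssim1.
\end{equation}
By H\"older's inequality,
\[
\sum_{R\in\D_{\fl{k\tau}}(Q')}\|\Delta_kG\|_{L^2(R)}\leq2^{kn/2}\,U_{k,Q'}\,\widetilde B_{k,Q'},
\qquad
\widetilde B_{k,Q'}:=\Bigl(\sum_{R\in\D_{\fl{k\tau}}(Q')}B_{k,R}^{q'}\Bigr)^{1/q'}.
\]
Therefore \eqref{pairs} and \eqref{young} yield
\[
\sum_k2^{km}E_k(F,G)\lesssim\sum_k\Bigl(\sum_QA_{k,Q}^p\Bigr)^{1/p}\Bigl(\sum_{Q'}\widetilde B_{k,Q'}^{q'}\Bigr)^{1/q'}.
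\]
Since $1/p+1/q'\geq1$, H\"older's inequality in $k$ and \eqref{AB} show that this is $O(1)$.

\subsection*{Part (c)}
Lowering the order of the symbol replaces $2^{km}$ in \eqref{reduceineq} by $2^{km'}$, where $m'<m$. It is therefore enough to show that $2^{km}E_k(F,G)\lesssim1$ uniformly in $k$. We take $N\geq N_0+2n+2$.

Let $Q_1$ and $Q_2$ range over $\D_{\fl{k\rho}}$. By Lemma \ref{single},
\[
\|\Delta_kF\|_{L^2(Q)}\lesssim2^{kn/2}\sum_{Q_1}d(Q,Q_1)^{-N}[\sigma]_{p,k,Q_1}\|f\mathbf 1_{Q_1}\|_{L^p(\sigma)}.
\]
If $R\subseteq Q'$ and $R_2\subseteq Q_2$ belong to $\D_{\fl{k\tau}}$, then $d(R,R_2)\geq d(Q',Q_2)$. So Lemma \ref{single} with exponent $N+n+1$, followed by H\"older's inequality, gives
\begin{align*}
\sum_{R\subseteq Q'}\|\Delta_kG\|_{L^2(R)}
&\lesssim2^{kn/2}\sum_{Q_2}d(Q',Q_2)^{-N}\sum_{R_2\subseteq Q_2}[u]_{q',k,R_2}\|g\mathbf 1_{R_2}\|_{L^{q'}(u)}\\
&\leq2^{kn/2}\sum_{Q_2}d(Q',Q_2)^{-N}\,U_{k,Q_2}\,\|g\mathbf 1_{Q_2}\|_{L^{q'}(u)}.
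\end{align*}
Insert these bounds into $E_k$, and use
\[
\sum_{Q,Q'}\bigl(d(Q_1,Q)\,d(Q,Q')\,d(Q',Q_2)\bigr)^{-N}\lesssim d(Q_1,Q_2)^{-N_0-n-1}.
\]
The required estimate now follows from \eqref{pairs} and \eqref{young}. \qed

\section{The proof of Theorem \ref{two}: necessity}\label{nec}

Assume \eqref{ineq}. Fix $k\geq0$ and a cube $Q$, and let $\lambda=1+2^{k\rho}\ell(Q)$ and $\mathcal R=\D_{\fl{k\tau}}(Q)$. The union of the cubes in $\mathcal R$ contains every cube of $\D_k(Q)$. Its diameter is at most $\varrho:=4\sqrt n\,\lambda\,2^{-k\rho}$.

\subsection*{The test functions}
Since \eqref{diag} is sharp, we may choose $t_P\geq0$, for $P\in\D_k(Q)$, such that
\[
\sum t_P^p\,\sigma(P)\leq1,\qquad\Bigl(\sum t_P^2\,\sigma(P)^2\Bigr)^{1/2}=[\sigma]_{p,k,Q}.
\]
For each $R\in\mathcal R$, choose $s_P\geq0$, for $P\in\D_k(R)$, in the same way for $[u]_{q',k,R}$. Let $\epsilon_P$ and $\epsilon_P'$ be independent random signs, and set
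\[
f=\sum_{P\in\D_k(Q)}\epsilon_Pt_P\mathbf 1_P,\qquad g_R=\sum_{P\in\D_k(R)}\epsilon'_Ps_P\mathbf 1_P,\qquad F=f\sigma,\qquad G_R=g_Ru.
\]
Then $\|f\|_{L^p(\sigma)}\leq1$ and $\|g_R\|_{L^{q'}(u)}\leq1$ for every choice of signs.

Let $c=1/(2\sqrt n)$ and $\Xi=\{\xi:c2^k\leq|\xi|\leq c2^{k+1}\}$. If $\xi\in\Xi$ and $P\in\D_k$, then $y\cdot\xi$ differs from its value at the centre of $P$ by at most $1/2$ for all $y\in P$. Hence $|\widehat{\mathbf 1_P\sigma}(\xi)|\geq\sigma(P)/2$, and similarly for $u$. By independence and Khintchine's inequality,
\begin{equation}\label{khin}
\mathbb E\int_\Xi|\widehat F|\,|\widehat G_R|\,d\xi\gtrsim2^{kn}\,[\sigma]_{p,k,Q}\,[u]_{q',k,R}.
\end{equation}

\subsection*{The multipliers}
For each choice of signs, let $b_R$ be a measurable function supported in $\Xi$ such that $|b_R|\leq1$ and
\[
b_R\,\widehat F\,\overline{\widehat G_R}=|\widehat F|\,|\widehat G_R|\quad\text{on }\Xi.
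\]
Fix a Schwartz function $\Phi$ with $\int\Phi(\xi)e^{iz\cdot\xi}d\xi=1$ for $|z|\leq1$, and define the Schwartz function
\[
a_R(\xi)=2^{km}\int b_R(\zeta)\,\varrho^n\,\Phi(\varrho(\xi-\zeta))\,d\zeta.
\]
The convolution kernels of $a_R(D)$ and $2^{km}b_R(D)$ agree for $|z|\leq\varrho$. Consequently
\begin{equation}\label{pairing}
\langle a_R(D)F,G_R\rangle=(2\pi)^{-n}2^{km}\int_\Xi|\widehat F|\,|\widehat G_R|\,d\xi.
\end{equation}

For every $\alpha$ and $M$,
\[
|\partial^\alpha a_R(\xi)|\lesssim2^{km}\varrho^{|\alpha|}\bigl(1+\varrho\dist(\xi,\Xi)\bigr)^{-M}.
\]
If $c2^{k-1}\leq|\xi|\leq c2^{k+2}$, then $\langle\xi\rangle\sim2^k$. Otherwise put $X=\max\{2^k,|\xi|\}$, and note that
\[
\varrho\dist(\xi,\Xi)\gtrsim2^{-k\rho}X\geq X^{\min\{1,1-\rho\}}.
\]
Since $\rho<1$, in both cases we obtain, for every $M$,
\begin{equation}\label{symbolbound}
|\partial^\alpha a_R(\xi)|\lesssim\lambda^{|\alpha|}\,2^{k(m-\rho|\alpha|)}\bigl(2^{-k}\langle\xi\rangle+2^k\langle\xi\rangle^{-1}\bigr)^{-M}.
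\end{equation}
In particular $\|a_R\|_L\lesssim\lambda^L$.

\subsection*{The case $\delta\leq\rho$}
Apply \eqref{ineq} to the multiplier $a_R$, and take expectations. By \eqref{pairing} and \eqref{khin},
\[
2^{k(m+n)}[\sigma]_{p,k,Q}[u]_{q',k,R}\lesssim\lambda^L.
\]
In this case $\mathcal R$ has $O(\lambda^n)$ members, so \eqref{cond} follows.

\subsection*{The case $\delta>\rho$}
Split $\mathcal R$ into $3^n$ subfamilies, in each of which the cubes $3R$ are pairwise disjoint. Let $\mathcal R'$ be one of these. Choose smooth functions $\chi_R$ that equal $1$ on $R$, are supported in $3R$, and satisfy $|\partial^\beta\chi_R|\lesssim2^{k\delta|\beta|}$. Given $y_R\geq0$ with $\sum y_R^{q'}\leq1$, put
\[
a(x,\xi)=\sum_{R\in\mathcal R'}\chi_R(x)a_R(\xi),\qquad g=\sum_{R\in\mathcal R'}y_Rg_R.
\]
Then $a\in S^{-\infty}$ and $\|g\|_{L^{q'}(u)}\leq1$, and \eqref{symbolbound} gives $\|a\|_L\lesssim\lambda^L$. Moreover
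\[
\langle T_aF,gu\rangle=\sum_{R\in\mathcal R'}y_R\langle a_R(D)F,G_R\rangle.
\]
Applying \eqref{ineq} and taking expectations as before, we find that
\[
2^{k(m+n)}[\sigma]_{p,k,Q}\sum_{R\in\mathcal R'}y_R[u]_{q',k,R}\lesssim\lambda^L.
\]
Taking the supremum over $(y_R)$ and summing over the subfamilies gives \eqref{cond}. \qed

\section{The proofs of Theorem \ref{main} and the corollaries}\label{deductions}

\begin{proof}[Proof of Theorem \ref{main}]
Take $q=p$, $u=w$ and $\sigma=w^{1-p'}$. Both weights belong to $A_\infty$, and $\|f\sigma\|_{L^p(w)}=\|f\|_{L^p(\sigma)}$. We have $u(P)^{1/p}=|P|^{1/p}w_P^{1/p}$. The $A_p$ condition and H\"older's inequality give $\sigma(P)^{1/p'}\sim|P|^{1/p'}w_P^{-1/p}$. So the left-hand side of \eqref{onecond} is comparable to $\Lambda(k,Q)$. By Lemma \ref{simplify}, statement (iii) is equivalent to \eqref{cond}, and the last sentence of the theorem holds.

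Suppose that (iii) holds, and let $a\in S^m_{\rho,\delta}$. The symbols $a^{(j)}(x,\xi)=a(x,\xi)\varphi_0(2^{-j}\xi)$ belong to $S^{-\infty}$ and are bounded in $S^m_{\rho,\delta}$. For $F\in C_c^\infty$ we have $T_{a^{(j)}}F\to T_aF$ pointwise. Theorem \ref{two}(b) and Fatou's lemma then give (i). Clearly (i) implies (ii).

Suppose that (ii) holds. The symbols independent of $x$ form a Fr\'echet space, and $a\mapsto T_a$ maps this space into the bounded operators on $L^p(w)$. The map has closed graph, because convergence of symbols implies pointwise convergence of $T_aF$ for $F\in C_c^\infty$. Hence $\|T_a\|\lesssim\|a\|_L$ for some $L$.

If $a$ is a Schwartz function, this bound holds for the convolution operator $T_a$ acting on any compactly supported $F\in L^p(w)$. Indeed, $F$ can be approximated by $C_c^\infty$ functions simultaneously in $L^p(w)$ and in $L^1$. Thus \eqref{ineq} holds for symbols independent of $x$, and Theorem \ref{two}(a) gives (iii).
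\end{proof}

In the two remaining proofs, $\Pi(k,Q)$ denotes the product of the two norms in \eqref{onecond}. By monotonicity we may assume that $\ell(Q)\geq2^{-k\rho}$, so that
\[
K:=2^k\ell(Q)=2^{k(1-\rho)}\cdot2^{k\rho}\ell(Q)\geq1.
\]

\begin{proof}[Proof of Corollary \ref{power}]
If $\dist(0,Q)\geq10\sqrt n\,\ell(Q)$, then the numbers $w_P$, $P\in\D_k(Q)$, are mutually comparable. In that case $\Pi(k,Q)\sim K^{n/p^*}\leq K^\mu$.

Any other cube lies in a cube of comparable size centred at the origin, so it remains to consider centred cubes. For $P=2^{-k}(j+[0,1)^n)$ we have $w_P\sim2^{-k\gamma}(1+|j|)^\gamma$. Hence
\[
\Pi(k,Q)\sim K^{\max\{\gamma,0\}/p}\,\bigl\|\bigl((1+|j|)^{-\gamma/p}\bigr)_{|j|\leq K}\bigr\|_{\ell^{p^*}}.
\]
This is comparable to $K^\mu$, unless $p>2$ and $\gamma/p=n/p^*$. In that case it is comparable to $K^\mu(\log2K)^{1/p^*}$. The corollary now follows from Theorem \ref{main}.
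\end{proof}

\begin{proof}[Proof of Corollary \ref{classes}]
Let $w\in A_r\cap RH_s$. After enlarging $Q$ by a bounded factor, we may assume that it is a union of $K^n$ cubes of $\D_k$. Jensen's inequality, together with the $RH_s$ and $A_r$ conditions, gives
\[
\|(w_P^{1/p})\|_{\ell^{ps}}\lesssim K^{n/(ps)}w_Q^{1/p},\qquad
\|(w_P^{-1/p})\|_{\ell^{p/(r-1)}}\lesssim K^{n(r-1)/p}w_Q^{-1/p}.
\]
For sequences of length $K^n$ we have $\|\cdot\|_{\ell^{t_1}}\leq K^{n\max\{1/t_1-1/t_2,\,0\}}\|\cdot\|_{\ell^{t_2}}$. It follows that $\Pi(k,Q)\lesssim K^{n\Theta}$. This proves sufficiency.

For necessity, let $0\leq\kappa_1<n/s$ and $0\leq\kappa_2<n(r-1)$, where we take $\kappa_1=0$ if $s=\infty$ and $\kappa_2=0$ if $r=1$. Put $\ell_k=2^{-k\rho}$. Choose points $y_k,z_k$ tending to infinity, with $|y_k-z_k|=4\ell_k$, such that all the open balls $B(y_k,2\ell_k)$ and $B(z_k,2\ell_k)$ are pairwise disjoint. Define
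\[
w(x)=\begin{cases}
(|x-y_k|/\ell_k)^{-\kappa_1}&\text{on }B(y_k,\ell_k),\\
(|x-z_k|/\ell_k)^{\kappa_2}&\text{on }B(z_k,\ell_k),\\
1&\text{elsewhere.}
\end{cases}
\]

We check that $w\in A_r\cap RH_s$. Suppose that a cube meets one of the balls in this definition and has diameter at most its radius. Then the cube lies in the doubled ball, where $w$ is comparable to a power weight in $A_r\cap RH_s$. For any other cube, the balls that meet it are disjoint and lie in a fixed dilate of it. The $L^s$ mean of $w$ and the $L^{1/(r-1)}$ mean of $1/w$ over such a cube are therefore $O(1)$. This gives both conditions.

Now let $k$ be large, and let $Q$ be a cube of side $12\ell_k$ containing the two doubled balls of index $k$. Then $K\sim2^{k(1-\rho)}$, and $w=1$ on at least $cK^n$ cubes of $\D_k(Q)$. The cube of $\D_k$ containing $y_k$ has $w_P\gtrsim K^{\kappa_1}$, and the one containing $z_k$ has $w_P\lesssim K^{-\kappa_2}$. So \eqref{onecond} forces
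\[
m\leq-(1-\rho)\Bigl(\max\Bigl\{\frac n{(p')^*},\frac{\kappa_1}p\Bigr\}+\max\Bigl\{\frac n{p^*},\frac{\kappa_2}p\Bigr\}\Bigr).
\]
Letting $\kappa_1\to n/s$ and $\kappa_2\to n(r-1)$ completes the proof.
\end{proof}

\end{document}
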